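\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Emergent QCD axions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The instanton density of a holographic hidden theory gives rise to an emergent
axion coupled to the SM. We determine when it can be the QCD axion, in
two-derivative bulk theories with any number of scalars and any potential. The
answer depends on the largest logarithmic slope $\gamma$ of the bulk axion
kinetic function. The axion can be parametrically lighter than the hidden mass
gap if and only if $\gamma^2\geq 4/3$. At fixed coupling to the SM, it can solve
the strong CP problem with an arbitrarily heavy hidden sector if and only if
$\gamma^2\geq 3/2$. Up to a logarithm, its quality is then at most a power of
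the ratio of central charges along the flow, and we find the optimal exponent.
For every $\gamma^2>3/2$ we give a closed-form model in which a hidden glueball
is a high-quality QCD axion, with no elementary axion and no bulk gauge field.
\end{abstract}

\section{Introduction and results}

The Peccei-Quinn (PQ) mechanism removes the strong CP problem by letting a light
pseudoscalar adjust the QCD $\theta$-angle, \cite{PQ}. It works only if all
misaligned contributions to the potential of this field are smaller than about
\be
10^{-10}\chi\simeq (0.24~{\rm MeV})^4\;,
\label{quality}
\ee
where $\chi\simeq(75.5~{\rm MeV})^4$ is the topological susceptibility of QCD,
\cite{Villa}. Usually this is arranged with a U(1) symmetry of the UV theory.

Anastasopoulos, Betzios, Bianchi, Consoli and Kiritsis proposed a different
origin for the axion, \cite{ABBCK}, following \cite{Kir}. Heavy messengers
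couple the instanton density of a hidden gauge theory to that of the Standard
Model (SM). The hidden pseudoscalar glueballs then act as axions. Their mass was
estimated to be of the order of the hidden scale $m_h$, and for a generic hidden
theory they do not solve the strong CP problem.

An exception was suggested for holographic hidden theories. There the SM is a
brane in a five-dimensional bulk, and the instanton density is dual to a bulk
axion. The result, equation (1.4) of \cite{ABBCK}, has the form
\be
m_a^2f_a^2=\chi+{\rm const}\times m_h^4\;.
\label{old}
\ee
Two issues remain. First, the hidden term in (\ref{old}) is not aligned with
QCD. It must obey (\ref{quality}), so the hidden theory has to be very light.
Second, (\ref{old}) was computed with a Neumann condition at the AdS boundary.
This lets the hidden $\theta$-angle fluctuate, and so puts a PQ symmetry into
the UV theory. One would like to know whether a heavy hidden theory, with a
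fixed $\theta$-angle, can produce a QCD axion by itself.

To our knowledge, later work has not answered this question. Axionic RG flows
and their spectra were analyzed in \cite{HKNW1,HKN}, building on
\cite{Witten,ihqcd}. They were coupled to a SM brane in \cite{HKNW2}, with the
cosmological constant and the Higgs mass as targets. The phenomenology of
glueball axions was developed in \cite{GALP}, where they are axion-like
particles that do not address the strong CP problem. High-quality holographic
QCD axions are known, \cite{Flacke,Cox,Csaki,CLS} (see also \cite{Bigazzi}), but
they rely on a bulk U(1) gauge field, dual to a PQ current.

We borrow one idea from this literature: an axion whose wave function is small
where the shift symmetry is broken is protected from the breaking,
\cite{Cox,Csaki}. The localization of zero modes by exponential kinetic terms in
linear dilaton geometries is also known, from the continuum clockwork,
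\cite{GM,CIS}. Our new input is that the scalars which change the axion kinetic
term also curve the bulk. This limits the localization, and the limit can be
found for all potentials at once.

\subsection{Results}

We work in the framework of section 6 of \cite{ABBCK}. The bulk is classical and
has two derivatives, the axion and the brane are probes, and bulk instantons are
neglected. The axion kinetic term is $-\frac12Y(\phi)(\partial a)^2$, in the
normalization of (\ref{bulk}). The statements involve the following quantities,
all defined in section \ref{setup}.
\begin{center}
\begin{tabular}{ll}
$\gamma$ & an upper bound on the slope of $\log Y$ in scalar field space,\\
$m_h$ & the mass gap of the hidden spin-two states,\\
$\bar\mu$ & the lowest scale of the flow above the brane, with
$\bar\mu\geq m_h/5.14$,\\
$1/\nu$ & the dimensionless coupling of the bulk axion to the brane,\\
$h^3$ & the ratio of the central charges in the UV and at the brane.
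\end{tabular}
\end{center}
We find the following.

\begin{itemize}

\item The hidden term in (\ref{old}) is replaced by a quantity $K$, given
exactly in (\ref{K}). The strong CP problem is solved when
$K\lesssim10^{-10}\chi$. The mass and decay constant of a light axion obey the
two-sided bounds (\ref{twosided}).

\item If $\gamma^2<4/3$, the hidden theory has no parametrically light emergent
axion. For every scalar potential,
\be
m_a\geq\frac{b(\gamma)}{2j}\,m_h\;,\qquad
b(\gamma)=\begin{cases}3-\sqrt6\,\gamma\,,&\gamma^2\leq\frac23\,,\\[2pt]
2-\frac32\gamma^2\,,&\frac23\leq\gamma^2<\frac43\,,\end{cases}
\label{r1}
\ee
where $j\simeq5.14$ is the first positive zero of the Bessel function $J_2$. The
effect of the brane is included in (\ref{massbrane}). For every
$\gamma^2\geq4/3$ there are flows with $m_a/m_h$ arbitrarily small.

\item If $\gamma^2<3/2$, then for every scalar potential and every position of
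the brane
\be
K\geq(3-\sqrt6\,\gamma)\,\nu^2\bar\mu^4\;.
\label{r2}
\ee
A weakly coupled emergent axion of a heavy hidden theory is then not a QCD
axion. For every $\gamma^2\geq3/2$ there are flows with $K/(\nu^2m_h^4)$
arbitrarily small.

\item If $\gamma^2\geq3/2$, the quality is limited by the central charge,
\be
K\geq\frac{\nu^2\bar\mu^4\;h^{-\alpha(\gamma)}}
{1+\left(1+\frac12\gamma^2\right)\log h}\;,\qquad
\alpha(\gamma)=\begin{cases}\sqrt6\,\gamma-3\,,&\frac32\leq\gamma^2\leq\frac{32}3\,,\\[2pt]
1+\frac38\gamma^2\,,&\gamma^2\geq\frac{32}3\,.\end{cases}
\label{r3}
\ee
The exponent $\alpha(\gamma)$ cannot be lowered.

\item For every $\gamma^2>3/2$ there is a closed-form model with an emergent QCD
axion. It has a mass scale $k$, and $Y$ varies over a field distance
$\varphi_1$. At large $\varphi_1$,
\be
m_a^2f_a^2\simeq\chi\;,\qquad f_a\sim\nu k\;,\qquad
|\bar\theta|\lesssim\frac{\nu^2k^4}{\chi}\,
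e^{-(\gamma-\sqrt{3/2})\,\varphi_1}\;,
\label{r4}
\ee
with coefficients given in section \ref{model}. Here $\bar\theta$ is the
physical QCD angle. All other hidden states have mass at least $\sqrt2\,k$, and
$k$ can be arbitrarily large.

\end{itemize}

The existence statements concern bottom-up bulk theories in which we choose the
potential and $Y$. We do not have a string embedding, and section \ref{pheno}
shows that the simplest string values of $\gamma$ would need a very large
central charge. The stabilization of the brane and the cosmology of these axions
are left open. It was suggested in \cite{ABBCK} that axions obey an analogue of
the Weinberg-Witten theorem, \cite{WW}. The bound (\ref{r1}) is a statement in
this direction for gapped holographic theories, and its failure at
$\gamma^2\geq4/3$ shows that such a mass bound needs a dynamical assumption.

\section{The holographic setup}\label{setup}

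\subsection{The bulk and the brane}

The hidden theory is described by
\be
S_{bulk}=M_P^3\int d^5x\sqrt{-g}\left[{\cal R}
-\frac12G_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J-V(\phi)
-\frac12Y(\phi)(\partial a)^2\right],
\label{bulk}
\ee
with $G_{IJ}$ and $Y$ positive. The axion has period $2\pi$. With this
normalization $Y={\cal O}(N^{-2})$, and the axion does not backreact at large
$N$, \cite{Witten,HKNW1}. The vacuum is
\be
ds^2=e^{2A(z)}(dz^2+dx_\mu dx^\mu)\;,\qquad\phi^I=\phi^I(z)\;,\qquad
0<z<z_{IR}\leq\infty\;.
\ee
Near the boundary $e^A\simeq\ell/z$, and $Y$ tends to a positive constant or
vanishes logarithmically. A prime denotes $d/dz$. We define
\be
\mu=-A'\;,\qquad H=e^{-A}\mu\;,\qquad
\sigma'=\sqrt{G_{IJ}\,\phi^{I\prime}\phi^{J\prime}}\;,\qquad
w=M_P^3\,Ye^{3A}\;.
\ee
Thus $\mu$ is the local four-dimensional energy scale, and $\sigma$ is the
distance travelled in field space.

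The only field equation needed for the bounds is the combination of Einstein
equations that does not contain $V$,
\be
\mu'+\mu^2=\frac{\sigma'^2}{6}\qquad\Longleftrightarrow\qquad
\frac{H'}{H}=\frac{\sigma'^2}{6\mu}\;.
\label{einstein}
\ee
It shows that $H$ grows from its boundary value $1/\ell$, and hence that
$\mu>0$. This is the holographic $c$-theorem for $c\propto H^{-3}$,
\cite{ctheorem}. The only property of $Y$ that we use is
\be
(\log Y)'\leq\gamma\,\sigma'\;,
\label{slope}
\ee
with a constant $\gamma\geq0$. It holds along every flow if the gradient of
$\log Y$ has length at most $\gamma$ in the metric $G_{IJ}$.

The SM sits at $z=z_0$. After absorbing the warp factor, the terms in its action
that contain $\hat a(x)=a(x,z_0)$ are
\be
S_{brane}=\int d^4x\left[-\frac12f_b^2(\partial\hat a)^2
+(\theta+\hat a)\,q_{QCD}\right],
\label{brane}
\ee
where $q_{QCD}$ is the QCD instanton density. A different coefficient of
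$\hat a\,q_{QCD}$ can be absorbed in the normalization of $Y$, without changing
$\gamma$. The kinetic term is induced by SM loops, as in \cite{DGP}. We set
\be
M=\mu(z_0)\;,\quad w_0=w(z_0)\;,\quad f_0^2=\frac{w_0}{M}\;,\quad
\nu=\frac{f_0}{M}\;,\quad h=\ell H(z_0)\geq1\;,
\ee
and
\be
\mu_*=\inf_z\mu(z)\;,\qquad\bar\mu=\min_{z\leq z_0}\mu(z)\;,\qquad
\mu_*\leq\bar\mu\leq M\;.
\ee
In AdS, $M=1/z_0$ is the messenger scale of \cite{ABBCK}, where also
$f_b\sim M$. If the brane lies in the part of the flow where $\mu$ is still
decreasing, then $\bar\mu=M$.

The exchange of the bulk axion at energy $M$ has strength $M^3/w_0=1/\nu^2$, up
to loop factors. For $\nu\ll1$, either the axion is strongly coupled below the
cutoff, or the brane term dominates and it is in effect an elementary
four-dimensional field. The interesting case is therefore $\nu\gtrsim1$. The
inequalities below hold for all $\nu$.

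\subsection{The vacuum angle}

The hidden $\theta$-angle is a coupling constant, so we impose
$a(x,0)=\theta_h$. The two sides of the brane enter through
\be
R_{UV}=\int_0^{z_0}\frac{dz}{w}\;,\qquad
R_{IR}=\int_{z_0}^{z_{IR}}\frac{dz}{w}\;.
\ee
When $R_{IR}$ is finite we impose the regularity condition $a(x,z_{IR})=0$ of
\cite{Witten,ihqcd,HKNW1}. When it diverges, a static solution of finite energy
is constant below the brane, and our formulae hold with $1/R_{IR}=0$.

In the vacuum, $wa'$ is constant on each side of the brane. Writing
$\bar\theta=\theta+\hat a$, the energy density is
\begin{align}
{\cal E}&=\frac{(\hat a-\theta_h)^2}{2R_{UV}}+\frac{\hat a^2}{2R_{IR}}
+V_{QCD}(\bar\theta)\nonumber\\
&=\frac{\theta_h^2}{2(R_{UV}+R_{IR})}+\frac K2(\bar\theta-\theta_0)^2
+V_{QCD}(\bar\theta)\;,
\label{energy}
\end{align}
where
\be
K=\frac1{R_{UV}}+\frac1{R_{IR}}\;,\qquad
\theta_0=\theta+\frac{\theta_h}{KR_{UV}}\;.
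\label{K}
\ee
The first term in the last line of (\ref{energy}) reproduces the known hidden
susceptibility, \cite{ihqcd}. Passing to another large-$N$ branch shifts
$\theta_h$ by a multiple of $2\pi$. This changes $\theta_0$ but not $K$.

The vacuum satisfies $dV_{QCD}/d\bar\theta=K(\theta_0-\bar\theta)$. The minima
of $V_{QCD}$ are at multiples of $2\pi$, \cite{VW}. Close to one of them, which
we place at zero,
\be
\bar\theta\simeq\frac{K}{K+\chi}\,\theta_0\;.
\label{thetabar}
\ee
For generic $\theta_0$, the bound $|\bar\theta|\lesssim10^{-10}$ therefore
requires $K\lesssim10^{-10}\chi$. Conversely, for $K\ll\chi$ the ground state of
(\ref{energy}) lies next to the minimum of $V_{QCD}$ that is closest to
$\theta_0$, so that (\ref{thetabar}) applies with $|\theta_0|\leq\pi$.

We can now compare with \cite{ABBCK}. There the Dirichlet problem is rewritten
as a Neumann problem in which the boundary flux is integrated over. The
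propagator, however, is computed at zero boundary flux. This amounts to dropping
$1/R_{UV}$ from (\ref{K}), which leaves $K\propto m_h^4$ as in (\ref{old}). The
dropped term is normally the larger one. In AdS with constant $Y$ it equals
$4\nu^2M^4$.

\subsection{The mass and the decay constant}

We expand around a vacuum with small $\bar\theta$, so that QCD gives the brane
mass term $\frac12\chi\hat a^2$. The masses squared are the stationary values of
\be
\frac{\int w\psi'^2\,dz+\chi\,\psi(z_0)^2}{\int w\psi^2\,dz+f_b^2\,\psi(z_0)^2}\;.
\label{rayleigh}
\ee
Our boundary conditions mean that $\psi$ ranges over the closure of the
compactly supported functions on $(0,z_{IR})$. We call the infimum $m_a^2$. The
hidden theory alone corresponds to $\chi=f_b=0$. A normalizable mode has
non-zero flux $w\psi'$ at $z=0$, since otherwise it would vanish identically. It
is thus created by the hidden instanton density.

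Let $m_D^2$ be the infimum of (\ref{rayleigh}) under the extra condition
$\psi(z_0)=0$. This is a single linear constraint. By the min-max principle, at
most one state lies below $m_D$. We suppose in this subsection that $m_D>0$.

Let $\psi_0$ be the static solution that obeys the homogeneous boundary
conditions and equals one on the brane. It satisfies $0\leq\psi_0\leq1$ and
$\int w\psi_0'^2=K$. Its norm is finite,\footnote{Approximate $\psi_0$ in the
gradient norm by compactly supported functions equal to one at $z_0$. Their
differences vanish at $z_0$, so $m_D>0$ makes them a Cauchy sequence in
$L^2(w\,dz)$.} and we define
\be
F^2=f_b^2+\int w\psi_0^2\,dz\;,\qquad m_0^2=\frac{K+\chi}{F^2}\;.
\ee
We write a fluctuation as $\hat a\psi_0+\eta$ with $\eta(z_0)=0$. The cross term
$\int w\psi_0'\eta'$ vanishes, so $\hat a$ and $\eta$ mix only through
$p^2\int w\psi_0\eta$. Integrating out $\eta$ gives the Euclidean propagator on
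the brane,
\be
G^{-1}(p)=K+\chi+F^2p^2-\int d\rho(s)\,\frac{p^4}{s+p^2}
=K+\chi+p^2\left[f_b^2+\int d\rho(s)\,\frac{s}{s+p^2}\right].
\label{prop}
\ee
Here $d\rho$ is the spectral measure of $\psi_0$ in the problem with
$\eta(z_0)=0$. It is positive, it is supported on $s\geq m_D^2$, and its total
weight is $F^2-f_b^2$.

The function (\ref{prop}) increases with $p^2$ for $p^2>-m_D^2$. If $m_0<m_D$,
it is non-positive at $p^2=-m_0^2$ and so has a zero at $p^2=-m_a^2$, with
$m_a\leq m_0$. The decay constant is defined by
$G^{-1}\simeq f_a^2(p^2+m_a^2)$, which gives
$f_a^2=f_b^2+\int d\rho\,s^2/(s-m_a^2)^2$. Using
$1\leq s/(s-m_a^2)\leq(1-m_a^2/m_D^2)^{-1}$ we obtain
\be
\frac1{m_0^2}\leq\frac1{m_a^2}\leq\frac1{m_0^2}+\frac1{m_D^2}\;,\qquad
F\leq f_a\leq\frac{F}{1-m_a^2/m_D^2}\;.
\label{twosided}
\ee
Hence $m_a^2f_a^2=\chi+K$, with relative corrections of order $m_a^2/m_D^2$.

\section{The mass of the emergent axion}\label{mass}

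We shall use a standard weighted Hardy inequality (see \cite{Hardy} for the
general theory). Let $u$ and $\beta$ be positive functions on an interval, with
$u'\leq-\beta u$. Let $\psi$ vanish at the left end, or near it if $u$ is
singular there. Then
\[
\int\beta u\psi^2\leq-\int u'\psi^2\leq2\int u\psi\psi'
\leq2\left(\int\beta u\psi^2\right)^{1/2}
\left(\int\frac{u\psi'^2}{\beta}\right)^{1/2},
\]
because the boundary term at the right end is non-positive. Therefore
\be
\int\frac{u\psi'^2}{\beta}\,dz\geq\frac14\int\beta u\psi^2\,dz\;.
\label{hardy}
\ee
By reflection, the same holds if $u'\geq\beta u$ and $\psi$ vanishes at the
right end.

\subsection{A monotonic function along the flow}

For any $\kappa>0$, the inequality between arithmetic and geometric means,
together with (\ref{einstein}), gives
\be
\gamma\sigma'\leq\kappa\,\frac{\sigma'^2}{6\mu}+\frac{3\gamma^2}{2\kappa}\,\mu
=\kappa\,\frac{\mu'}{\mu}+\left(\kappa+\frac{3\gamma^2}{2\kappa}\right)\mu\;.
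\ee
From (\ref{slope}) we have $w'/w\leq\gamma\sigma'-3\mu$. It follows that
\be
u\equiv w\mu^{-\kappa}\qquad{\rm obeys}\qquad u'\leq-b\,\mu u\;,\qquad
b=3-\kappa-\frac{3\gamma^2}{2\kappa}\;.
\label{mono}
\ee
We choose $\kappa=\min(1,\sqrt{3/2}\,\gamma)$. Then $b$ is the function
$b(\gamma)$ in (\ref{r1}), which is positive for $\gamma^2<4/3$. For $\gamma=0$,
(\ref{mono}) holds directly with $\kappa=0$ and $b=3$.

The case $\kappa=1$ has a simple meaning. The quantity $w/\mu$ is the square of
a running decay constant, and for $\gamma^2<4/3$ it decreases along every flow.

We apply (\ref{hardy}) with $\beta=b\mu$. Since $0\leq\kappa\leq1$,
\be
\int w\psi'^2\;\geq\;\mu_*^{1+\kappa}\int\frac{u\psi'^2}{\mu}
\;\geq\;\frac{b^2}{4}\,\mu_*^{1+\kappa}\int w\mu^{1-\kappa}\psi^2
\;\geq\;\frac{b^2\mu_*^2}{4}\int w\psi^2\;.
\label{gap}
\ee
In the hidden theory alone, then, $m_a\geq b\mu_*/2$.

To include the brane, we write (\ref{mono}) as $(1/u)'\geq b\mu/u$ and
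integrate,
\be
R_{UV}\leq\frac1{\mu_*^{1+\kappa}}\int_0^{z_0}\frac{\mu\,dz}{u}
\leq\frac{M^\kappa}{b\,w_0\,\mu_*^{1+\kappa}}\leq\frac1{b\,f_0^2\,\mu_*^2}\;.
\ee
The Cauchy-Schwarz inequality gives $\psi(z_0)^2\leq R_{UV}\int w\psi'^2$.
Inserting this and (\ref{gap}) in (\ref{rayleigh}), with $\chi\geq0$, we find
\be
m_a^2\geq\frac{b^2\mu_*^2}{4+b\,f_b^2/f_0^2}\;.
\label{massbrane}
\ee
For $f_b\sim M$ and $\nu\gtrsim1$, the brane changes the bound by a factor of
order one.

\subsection{Comparison with the spin-two gap}

It remains to relate $\mu_*$ to a physical mass. The spin-two modes obey the
axion equation with $Y=1$, \cite{ihqcd}. The case $\gamma=0$ of (\ref{gap})
therefore gives $m_h\geq\frac32\mu_*$.

For the opposite inequality we use the coordinate $t=-A$, in which the spin-two
Rayleigh quotient is
\be
\frac{\int He^{-4t}\,(\partial_t\psi)^2\,dt}{\int H^{-1}e^{-2t}\,\psi^2\,dt}\;.
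\ee
Fix any $z_1$ and take $\psi$ supported in $z<z_1$. There $H\leq H(z_1)$, so the
quotient can only grow if we replace $H$ by the constant $H(z_1)$. The new
quotient is that of pure AdS with a Dirichlet wall at conformal distance
$1/\mu(z_1)$ from the boundary. Its modes are $z^2J_2(mz)$, and its lowest mass
is $j\mu(z_1)$. Taking the infimum over $z_1$,
\be
\frac32\,\mu_*\leq m_h\leq j\,\mu_*\;.
\label{spin2}
\ee
Together with (\ref{gap}) this proves (\ref{r1}). It also gives
$\bar\mu\geq m_h/j$. In appendix \ref{sharp} we show that no bound of the form
(\ref{r1}) exists for $\gamma^2\geq4/3$.

\section{The strong CP problem}\label{cp}

A light axion need not solve the strong CP problem, since $K$ depends on the
decay constant as well as the mass. We now bound $K\geq1/R_{UV}$ directly.

For a point $z<z_0$ we define
\be
T=A(z)-A(z_0)=\int_z^{z_0}\mu\,dz\;,\qquad
U=\log\frac{H(z_0)}{H(z)}=\int_z^{z_0}\frac{\sigma'^2}{6\mu}\,dz\;.
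\ee
The variable $T$ runs from $0$ at the brane to $\infty$ at the boundary, while
$0\leq U\leq\log h$. By Cauchy-Schwarz, the field distance between $z$ and $z_0$
is at most $\sqrt{6TU}$. With the abbreviation
\be
n\equiv\sqrt6\,\gamma\;,
\ee
condition (\ref{slope}) gives $Y(z_0)/Y(z)\leq e^{n\sqrt{TU}}$. Using
$|dz|=dT/\mu$ and $w_0=\nu^2M^3$,
\be
R_{UV}\leq\frac1{\nu^2}\int_0^\infty dT\;\frac{e^{n\sqrt{TU}-3T}}{M^3\mu}\;.
\ee
Since $\mu=Me^{T-U}$, the denominator can be written in two ways,
\be
M^3\mu=M^4e^{T-U}=\mu^4e^{3(U-T)}\;.
\ee
Both $M$ and $\mu$ are at least $\bar\mu$. Keeping the better of the two
estimates at each point, we arrive at
\be
\frac{\nu^2\bar\mu^4}{K}\leq\int_0^\infty dT\,e^{E}\;,\qquad
E=n\sqrt{TU}-\max(4T-U,\,3U)\;.
\label{master}
\ee
There are two regimes.

\begin{itemize}

\item $\gamma^2<3/2$, that is $n<3$. We have $\max(4T-U,3U)\geq3\max(T,U)$ and
$\sqrt{TU}\leq\max(T,U)$. Hence $E\leq-(3-n)T$, and the integral in
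(\ref{master}) is at most $1/(3-n)$. This proves (\ref{r2}).

\item $\gamma^2\geq3/2$, that is $n\geq3$. For $T\leq U$ we have $E\leq(n-3)U$.
For $T\geq U>0$ we set $\tau=\sqrt{T/U}\geq1$, so that
\be
E=(1+n\tau-4\tau^2)\,U\;.
\ee
The maximum is at $\tau=\max(1,n/8)$. It equals $(n-3)U$ for $n\leq8$, and
$(1+n^2/16)U\geq(n-3)U$ for $n\geq8$. For $U=0$ we have $E\leq0$. In all cases
\be
E\leq\alpha(\gamma)\,U\leq\alpha(\gamma)\log h\;,
\label{E1}
\ee
with $\alpha$ as in (\ref{r3}). To control large $T$ we use
$n\sqrt{TU}\leq3T+n^2U/12$, which gives
\be
E\leq T_1-T\;,\qquad T_1=\left(1+\tfrac12\gamma^2\right)\log h\;.
\label{E2}
\ee
We use (\ref{E1}) for $T<T_1$ and (\ref{E2}) for $T>T_1$. The integral is then
at most $T_1h^\alpha+1\leq(1+T_1)h^\alpha$. This proves (\ref{r3}).

\end{itemize}

Only the region between the boundary and the brane was used. Both bounds are
thus independent of the IR geometry, of the IR boundary condition and of $f_b$.
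They also apply to gapless hidden theories.

In particular, consider the hierarchy assumed in \cite{ABBCK}, where the brane
is in the near-AdS part of the flow. Then $\bar\mu=M$ and $h\simeq1$. For any
fixed $\gamma$, the bounds give $K\gtrsim\nu^2M^4$, and the strong CP problem is
not solved. A solution needs a substantial RG flow above the brane.

\section{An emergent QCD axion}\label{model}

We now construct such a flow for any $n=\sqrt6\,\gamma>3$.

\subsection{The background}

We take one canonically normalized scalar $\varphi$, with
\be
V=-\frac1{\ell^2}\left(12+9\sinh^2\frac{\varphi}{\sqrt6}\right).
\ee
It is dual to an operator of dimension three. A solution is
\be
e^A=\frac{k\ell}{\sinh r}\;,\qquad\varphi=\sqrt6\,r\;,\qquad r\equiv kz\in(0,\infty)\;.
\label{background}
\ee
Indeed, $\mu=k\coth r$ satisfies (\ref{einstein}), and $H=\cosh r/\ell$
satisfies the remaining Einstein equation,
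$12H^2=\frac12e^{-2A}\varphi'^2-V$. The scalar equation follows from these two.
This is a flow from AdS to a linear dilaton geometry, of a familiar type,
\cite{ihqcd,soft}. The singularity is acceptable in the sense of \cite{Gubser},
since $V$ is bounded above.

Here $\mu_*=k$, so the spin-two states have mass at least $\frac32k$. The
gauge-invariant scalar modes obey $-(w_s\zeta')'=m^2w_s\zeta$ with
$w_s=e^{3A}(\varphi'/A')^2$, \cite{KN,ihqcd}. In our case
\be
w_s\propto\frac1{\sinh r\cosh^2r}\;,\qquad
-\frac{w_s'}{w_s}=k(\coth r+2\tanh r)\geq2\sqrt2\,k\;.
\ee
By (\ref{hardy}), their masses are at least $\sqrt2\,k$. The background is
stable and has no light dilaton.

For the axion kinetic function we choose
\be
\frac1Y=\frac{\cosh\gamma\varphi_1}{2Y_0}
\left[\frac1{\cosh\gamma(\varphi-\varphi_1)}
+\frac1{\cosh\gamma(\varphi-3\varphi_1)}\right],\qquad\varphi_1=\sqrt6\,L\;.
\label{Y}
\ee
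Each term has logarithmic slope at most $\gamma$ in absolute value, and so does
the sum. The function $Y$ has two dips, near $r=L$ and $r=3L$. We put the brane
between them, at $r=2L$, where $Y=Y_0$. At the boundary $Y\simeq2Y_0$, so the UV
correlator of the instanton density is not suppressed. The constant $Y_0$ fixes
$\nu$, and we take $N\to\infty$ at fixed $\nu$ and $L$.

In the IR, $w$ grows as $e^{(n-3)r}$ and $R_{IR}$ is finite. The boundary
conditions thus break the shift symmetry at both ends of the
flow.\footnote{The relative backreaction of the vacuum axion profile is
$Ya'^2/\varphi'^2$. It is ${\cal O}(N^{-2})$ at any fixed $r$, and behaves as
$e^{(6-n)r}$ in the far IR. For $n>6$ the probe approximation is therefore
uniform. For smaller $n$ it is understood that $N\to\infty$ is taken first. The
bound (\ref{Kbound}) does not use the far IR.}

\subsection{The quality of the axion}

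Let $y=r-2L$. For $|y|\leq L$ we keep only the larger term in (\ref{Y}), which
gives $1/Y\geq e^{n|y|}/(4Y_0)$. In the same range,
$\sinh r/\sinh2L\geq(1-e^{-2L})e^y$. Therefore
\be
\frac{w_0}{w}\geq\frac14(1-e^{-2L})^3\,e^{n|y|+3y}\;,\qquad|y|\leq L\;.
\label{wbound}
\ee
Integrating over $-L<y<0$ and over $0<y<L$ bounds $R_{UV}$ and $R_{IR}$ from
below. We obtain
\be
K\leq\frac{4kw_0}{(1-e^{-2L})^3}
\left[\frac{n-3}{e^{(n-3)L}-1}+\frac{n+3}{e^{(n+3)L}-1}\right],\qquad
kw_0=\nu^2k^4\coth^32L\;.
\label{Kbound}
\ee
Since $(n-3)L=(\gamma-\sqrt{3/2})\varphi_1$, this is the suppression quoted in
(\ref{r4}). For any $k$ and $\nu$, the condition $K\lesssim10^{-10}\chi$ is met
with an $L$ that grows only as $\log(\nu^2k^4/\chi)$. The bound uses only the
range $L\leq r\leq3L$, so it survives any change of the flow outside this range.

\subsection{The pseudoscalar spectrum}

We first bound $m_D$. Let $d$ be the distance from $r$ to the nearer of the
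points $L$ and $3L$. The bracket in (\ref{Y}) lies between $e^{-nd}$ and
$4e^{-nd}$. Hence the ratio of $w$ to
\be
\tilde w=\frac{e^{nd}}{\sinh^3r}
\ee
varies by at most a factor of four. We take $L$ large enough that
$\beta\equiv(n-3\coth L)k$ is positive. Then
\be
\tilde w'\leq-\beta\tilde w\quad{\rm on}\ (0,L)\ {\rm and}\ (2L,3L)\;,\qquad
\tilde w'\geq\beta\tilde w\quad{\rm on}\ (L,2L)\ {\rm and}\ (3L,\infty)\;.
\ee
If $\psi$ vanishes on the brane, then on each of the four intervals it vanishes
at the end required by (\ref{hardy}). Going back from $\tilde w$ to $w$, we find
on each interval
\be
\int w\psi'^2\geq\frac{\beta^2}{16}\int w\psi^2\;,\qquad{\rm so~that}\qquad
m_D\geq\frac14(n-3\coth L)\,k\;.
\label{mD}
\ee
At most one pseudoscalar lies below this scale.

Next we evaluate $K$ and $F$ at large $L$. Both involve
\be
I=\int_{-\infty}^\infty\frac{e^{3s}\,ds}{\cosh ns}
=\frac{\pi}{n\cos\frac{3\pi}{2n}}\;.
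\ee
The two terms of (\ref{Y}) give, with $s=r-L$ and $s=r-3L$ respectively,
\be
R_{UV}\simeq\frac{I\,e^{(n-3)L}}{4kw_0}\;,\qquad
R_{IR}\simeq\frac{I\,e^{(n+3)L}}{4kw_0}\;.
\ee
For the norm of $\psi_0$, we note that the first inequality in (\ref{mD}) holds
on the two outer intervals without any condition at the brane. These intervals
contribute at most $16K/\beta^2$, which is exponentially small. In $|y|\leq L$
we have $\psi_0\to1$ and $w/w_0\to e^{-3y}/\cosh ny$ at fixed $y$, and
(\ref{wbound}) justifies taking the limit under the integral. Thus
$\int w\psi_0^2\,dz\simeq Iw_0/k$.

For $k\gg\chi^{1/4}$ and $\nu\gtrsim1$ we then have $m_0\ll m_D$, and
(\ref{twosided}) applies. There is exactly one light state, with
\be
f_a^2\simeq f_b^2+I\nu^2k^2\;,\qquad m_a^2f_a^2\simeq\chi+K\;,\qquad
K\simeq\frac4I\,\nu^2k^4\,e^{-(n-3)L}\;.
\label{final}
\ee
The light state is present for $f_b=0$, and also when the brane is removed
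altogether. It is a glueball of the hidden theory. Its wave function is flat
between the two dips of $Y$, and a shift of the axion in this region costs
exponentially little energy. This approximate PQ symmetry is produced by the RG
flow.

\section{Phenomenological considerations}\label{pheno}

\paragraph{An example.}
In the model of section \ref{model} we take $k=f_b=10^9$ GeV, $\nu=10$, $L=3$
and $n=47$, so that $\gamma\simeq19$. Equation (\ref{Kbound}) gives
$K<10^{-17}~{\rm GeV}^4$. From (\ref{thetabar}) and (\ref{final}), with
$I\simeq0.067$,
\be
|\bar\theta|<10^{-12}\;,\qquad f_a\simeq2.8\times10^9~{\rm GeV}\;,\qquad
m_a\simeq2~{\rm meV}\;,
\ee
for all values of $\theta$ and $\theta_h$. This is an invisible axion on the
standard QCD line. All other hidden states are heavier than $10^9$ GeV, which is
more than twelve orders of magnitude above the scale in (\ref{quality}). The
bulk curvature is small up to $r=3L$ if
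$(M_P\ell)^3\gg\cosh^33L\simeq7\times10^{10}$. We have assumed throughout that
$N$ is large enough for the bulk instanton potential to obey (\ref{quality}).

\paragraph{Small slopes.}
For $\gamma^2<3/2$, equation (\ref{r2}) allows a QCD axion only if
\be
\bar\mu\lesssim\frac{0.24~{\rm MeV}}{\nu^{1/2}\,(3-\sqrt6\,\gamma)^{1/4}}\;.
\ee
This covers all models with constant $Y$.

\paragraph{Slopes from string theory.}
The reduction of a $q$-form on a $q$-torus to five dimensions gives
$\gamma^2=6q/(q+3)$, \cite{HKNW1}. A one-form on a circle lies exactly at the
threshold $\gamma^2=3/2$. The type IIB axion has $\gamma^2=4$. All these cases
have $\gamma^2\leq6$, and so $\alpha\leq3$. If $\nu\geq1$ and
$\bar\mu\geq1$ TeV, then (\ref{r3}) and $K\leq10^{-10}\chi$ require
\be
h^3>10^{24}\quad(\gamma^2\leq6)\;,\qquad\qquad h^3>10^{38}\quad(\gamma^2\leq4)\;.
\ee
The limit on the quality is a power of the central charge, although instanton
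effects are exponentially small in $N$.

\paragraph{Large slopes.}
The cost falls quickly as $\gamma$ grows. For $\gamma=10$ we have
$\alpha=38.5$, and the flows of appendix \ref{sharp} suppress
$K/(\nu^2\bar\mu^4)$ by fifty orders of magnitude with $h^3\sim10^4$. A string
realization with moderate $N$ therefore needs an axion whose kinetic term varies
much faster than in the simplest reductions.

\appendix

\section{Flows that saturate the bounds}\label{sharp}

In this appendix we show that the two thresholds and the exponent $\alpha$ are
optimal. We use one scalar and the coordinate $t=-A$, with $dz=dt/\mu$. Any
smooth positive function $X(t)$ defines a solution, and the potential that
supports it, through
\be
\frac{d\varphi}{dt}=X\;,\qquad\frac{d\log H}{dt}=\frac{X^2}6\;,\qquad
V=-12H^2\left(1-\frac{X^2}{24}\right).
\ee
We consider flows with three stages,
\be
\left(X,\ \frac{d\log Y}{dt}\right)=
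\begin{cases}(0,\ 0)\,,&t<0\,,\\
(X_1,\ \gamma X_1)\,,&0<t<T\,,\\
(\sqrt6,\ 0)\,,&t>T\,,\end{cases}
\label{stages}
\ee
and put the brane at $t=T$. We need only $X_1^2\leq12$, so $V$ is negative
everywhere. The value of $\nu$ can be set freely by the overall constant in $Y$.

To make (\ref{stages}) smooth, we replace $X=0$ by $X_1e^t$ and round off the
junctions within intervals of unit length, keeping
$0\leq d\log Y/dt\leq\gamma X$. This changes $w$, $\mu$ and $h$ by factors that
are bounded independently of $T$. It does not affect the limits and exponents
below, so we compute with (\ref{stages}).

Let $w_1$ and $\mu_1$ be the values at $t=0$. The first stage is AdS, with
$w=w_1e^{-3t}$ and $\mu=\mu_1e^{-t}$. In the second stage
\be
w=w_1e^{(\gamma X_1-3)t}\;,\qquad\mu=\mu_1e^{(X_1^2/6-1)t}\;.
\ee
In the third stage $\mu$ is constant and $w\propto e^{-3t}$. The theory is
gapped, with $\mu_*=\min(\mu_1,M)$, and $R_{IR}=\infty$.\footnote{If a finite
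$R_{IR}$ is preferred, add a last stage at very large $t$, with
$d\log Y/dt=\gamma X$ and a constant $X$ obeying $6\leq X^2<24$ and
$\gamma X+X^2/6>4$. Then $R_{IR}$ is finite but as large as we wish, and the
estimates change by an arbitrarily small amount.}

\paragraph{The mass threshold.}
We take $X_1=\sqrt{12}$, so that $\mu_*=\mu_1$, and set $\chi=f_b=0$. In
(\ref{rayleigh}) we use the trial function $\psi=\min(e^{4t},1)$. The numerator
is $4w_1\mu_1$. Keeping only the second stage in the denominator,
\be
m_a^2\leq4\mu_*^2\left[\int_0^Te^{(\sqrt{12}\,\gamma-4)t}\,dt\right]^{-1}.
\ee
The integral diverges as $T\to\infty$ whenever $\gamma^2\geq4/3$. By
(\ref{spin2}), $m_a/m_h\to0$.

\paragraph{The strong CP threshold.}
For $X_1\leq\sqrt6$ we have $M=\bar\mu=\mu_*$. We take $X_1=\sqrt6$ and
$\gamma^2\geq3/2$. In the second stage $\mu=M$ and $w\leq w_0$. Hence
$R_{UV}\geq T/(w_0M)$, and
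\be
K\leq\frac{\nu^2\bar\mu^4}{T}\;.
\ee
By (\ref{spin2}), $K/(\nu^2m_h^4)\to0$. This includes the marginal case
$\gamma^2=3/2$.

\paragraph{The exponent.}
The first stage alone gives $R_{UV}\geq1/(4w_1\mu_1)$. For $X_1\leq\sqrt6$, and
with $h=e^{X_1^2T/6}$, this becomes
\be
K\leq4\nu^2\bar\mu^4\,e^{-(\gamma X_1-4+X_1^2/6)T}
=4\nu^2\bar\mu^4\,h^{-1-6(\gamma X_1-4)/X_1^2}\;.
\ee
For $\gamma^2\leq32/3$ we choose $X_1=\sqrt6$, and the power of $1/h$ is
$\sqrt6\,\gamma-3$. For $\gamma^2\geq32/3$ we choose $X_1=8/\gamma\leq\sqrt6$,
and the power is $1+\frac38\gamma^2$. In both cases
\be
K\leq4\nu^2\bar\mu^4\,h^{-\alpha(\gamma)}
\ee
for arbitrarily large $h$. The bound (\ref{r3}) is therefore attained, up to a
constant and the logarithm.

\end{document}
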